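\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\def\M{\mathbb{M}}
\def\Q{\mathbb{Q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\tp{\operatorname{tp}}
\def\ded{\operatorname{ded}}
\def\cf{\operatorname{cf}}
\def\pcf{\operatorname{pcf}}
\def\pp{\operatorname{pp}}
\def\cov{\operatorname{cov}}
\def\Ch{\operatorname{Ch}}
\def\rk{\operatorname{rk}}
\def\DLO{\operatorname{DLO}}
\def\ltr{\lambda^{\kappa,\mathrm{tr}}}

\begin{document}

\title{Counting partial types}
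\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a complete countable theory $T$, let $f_T(\kappa,\lambda)$ be the supremum of the sizes of families of pairwise inconsistent types of size at most $\kappa$ over $\lambda$ parameters. We determine this function for every $T$, in ZFC. It is always one of eight explicit functions. This proves a conjecture of Chernikov and Jiang and extends Keisler's classification of stability functions to two cardinals.

The main case is that of unstable NIP theories. First, using pcf theory, we bound $f_T(\kappa,\lambda)$ by $(\ltr)^{\aleph_0}$, where $\ltr$ is the tree exponent. Second, by a coloring argument, we show that the exponent $\aleph_0$ can be dropped unless $T$ has the multi-order property. Both bounds are attained.

Finally, we compute the function for some examples, including sums and parametrizations of dense linear orders.
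\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting types is one of the oldest ways of classifying first-order theories. Building on work of Morley and Shelah, Keisler \cite{Kei76} showed that for a complete countable theory, the supremum of the number of complete types over sets of size $\kappa$ is given by one of six functions:
\[
\kappa,\qquad \kappa+2^{\aleph_0},\qquad \kappa^{\aleph_0},\qquad \ded\kappa,\qquad (\ded\kappa)^{\aleph_0},\qquad 2^\kappa .
\]
The two functions involving $\ded$ belong to the unstable NIP theories, and they are told apart by the \emph{multi-order property}.

The number of complete types does not detect the tree property. To detect it, one bounds the size of the types and the size of the parameter set separately. Let $f_T(\kappa,\lambda)$ be the supremum of the sizes of families of pairwise inconsistent partial types, each of size at most $\kappa$, over a common set of size at most $\lambda$. Then $f_T(\kappa,\kappa)$ is Keisler's function. Counting in this way goes back to Shelah \cite{She80}, and Casanovas \cite{Cas99} used it to characterize simple and supersimple theories. Recently, Chernikov and Jiang \cite[Section 10]{CJ26} studied $f_T$ in connection with the tree exponent $\ltr$ and the multi-order property. They conjectured that only finitely many functions $f_T(\kappa,\lambda)$ occur for countable $T$ \cite[Conjecture 10.6(1)]{CJ26}.

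The purpose of this paper is to prove this conjecture and to give the complete list.

\begin{theorem}\label{thm:main}
Let $T$ be a complete countable theory with infinite models. For all infinite cardinals $\kappa\le\lambda$, the value of $f_T(\kappa,\lambda)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
 & $T$ & $f_T(\kappa,\lambda)$\\ \hline
$(1)$ & $\omega$-stable & $\lambda$\\
$(2)$ & superstable, not $\omega$-stable & $\lambda+2^{\aleph_0}$\\
$(3)$ & stable, not superstable & $\lambda^{\aleph_0}$\\
$(4)$ & supersimple, unstable & $\lambda+2^{\kappa}$\\
$(5)$ & simple, unstable, not supersimple & $\lambda^{\aleph_0}+2^{\kappa}$\\
$(6)$ & not simple, with IP & $\lambda^{\kappa}$\\
$(7)$ & unstable NIP, without the multi-order property & $\ltr$\\
$(8)$ & NIP, with the multi-order property & $(\ltr)^{\aleph_0}$
\end{tabular}
\end{center}
\end{theorem}

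We claim no novelty for lines (1)--(6), for which see \cite{She80}, \cite{Cas99} and \cite{CJ26}; short proofs are included for completeness. The new results are the upper bounds in lines (7) and (8). For $\lambda=\kappa$ they are Keisler's, and for $\lambda\ge 2^\kappa$ they follow from cardinal arithmetic. The difficulty lies in the range $\kappa<\lambda<2^\kappa$. There the usual Erd\H{o}s--Rado argument needs more than $2^\kappa$ types, while the bound $(\ded\lambda)^{\aleph_0}$ for complete types ignores $\kappa$.

Our coloring argument resembles the scheme by which Ahn, Kim, Lee and Lee \cite{AKLL} prove that NATP is preserved under sums and parametrizations of Fra\"{i}ss\'{e} limits. They color a large tree with few colors, pass to a monochromatic antichain which is still \emph{universal} for finite configurations (see \cite[Corollary 3.23]{AKL23}), and then realize a type one component at a time. We work with antichains of types. Our colors record the finite patterns that a type contains, together with their parameters. A monochromatic universal antichain then yields one more component, independent of all the recorded ones. The proof of Theorem \ref{thm:main} does not rely on the theorems of those papers.

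In Section \ref{sec:preliminaries}, we fix the notation and recall the facts from classification theory that we use.

In Section \ref{sec:cover}, we deduce from Shelah's pcf theory \cite{She94} that there are at most $\ltr$ subsets of $\lambda$, each of size at most $\kappa$, such that every subset of size $\kappa$ is covered by countably many of them. The passage from products of cardinals to trees is due to Shelah, and was applied to the function $\ded$ in \cite{CS16}.

In Section \ref{sec:multi}, we give two other forms of the multi-order property. The form with binary trees is needed because a partial type need not decide enough formulas to exhibit an order. The form with chains of definable sets gives the lower bound in line (8).

Section \ref{sec:upper} contains the coloring argument and the upper bounds. It also gives a local result, valid in any theory: the bound $\ltr$ holds for types built from a single NIP formula.

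In Section \ref{sec:classification}, we complete the proof of Theorem \ref{thm:main} and observe that no two of its lines can be merged in ZFC. Section \ref{sec:examples} is devoted to examples.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $T$ is a complete theory with infinite models in a countable language, $\M$ is a monster model of $T$, and $\kappa\le\lambda$ are infinite cardinals. The restriction $\kappa\le\lambda$ loses nothing, since there are only $\lambda$ formulas over a set of size $\lambda$.

\begin{notation}
The letter $x$ denotes a single variable (for tuples, see Remark \ref{rem:tuples}), and parameter variables are finite tuples. We write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$. The truth value of an inequality is written in square brackets, so that $[j\ge l]\in\{0,1\}$. Types may be partial, and are always consistent.
\end{notation}

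\begin{definition}\label{def:f}
A \emph{fragment} is a set $\Delta$ of formulas $\varphi(x,y)$ without parameters which is closed under negation, conjunction and renaming of parameter variables. A \emph{$\Delta$-type} is a type consisting of instances of formulas in $\Delta$.
\begin{enumerate}
\item An \emph{antichain} is a set of pairwise inconsistent types in $x$.
\item $f_\Delta(\kappa,\lambda)$ is the supremum of $|P|$, where $P$ ranges over antichains of $\Delta$-types of size at most $\kappa$, all over one set of size at most $\lambda$.
\item If $\Delta$ consists of all formulas, we write $f_T$ for $f_\Delta$.
\end{enumerate}
\end{definition}

A \emph{tree} is a partial order in which the predecessors of each node are well-ordered. A \emph{branch} is a maximal chain, and its \emph{length} is its order type.

\begin{definition}[see {\cite[Definition 10.7]{CJ26}}]
The \emph{tree exponent} $\ltr$ is the supremum of the cardinals $\mu$ such that some tree with at most $\lambda$ nodes has at least $\mu$ branches of length at most $\kappa$.
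\end{definition}

Recall that $\ded\kappa$ is the supremum of the number of branches of a tree with $\kappa$ nodes. The following computations are known.

\begin{remark}\label{rem:arith}$ $
\begin{enumerate}
\item $\lambda^{\aleph_0}\le\ltr\le\lambda^\kappa$.
\item $\ded\kappa=\kappa^{\kappa,\mathrm{tr}}\le\ltr$.
\item $\lambda^\kappa=2^\kappa+\ltr$.
\end{enumerate}
\end{remark}

\begin{proof}
(1) The first inequality is witnessed by $\lambda^{<\omega}$, and the second is clear.

(2) A tree with $\kappa$ nodes has branches of at most $\kappa$ different lengths, and at most $\kappa$ branches with a last node. To count the branches of a given limit length, keep only a cofinal set of levels of order type at most $\kappa$.

(3) We may assume that $\lambda^\kappa>2^\kappa+\lambda$. Let $\nu\le\lambda$ be least with $\nu^\kappa=\lambda^\kappa$. Then $\nu>2^\kappa$, and $\rho^\kappa<\nu$ for all $\rho<\nu$. As $\nu^\kappa>\nu$, we get $\theta:=\cf\nu\le\kappa$ and $\nu^\kappa=\nu^\theta$ by \cite[Theorem 5.20]{Jec03}. Let $(\nu_i)_{i<\theta}$ be an increasing sequence of cardinals with supremum $\nu$. The tree $\bigcup_{i<\theta}\prod_{j<i}\nu_j$ has at most $\nu$ nodes and has $\nu^\theta$ branches of length $\theta$.
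\end{proof}

\begin{definition}\label{def:rows}
Let $\varphi(x,y)$ be a formula and $k<\omega$.
\begin{enumerate}
\item A \emph{ladder row of size $k$} for $\varphi$ is a family of parameters $(c_j)_{j<k}$. Its \emph{cells} are the sets $\{\varphi(x,c_j)^{[j\ge l]}:j<k\}$ for $l\le k$.
\item A \emph{tree row of size $k$} for $\varphi$ is a family of parameters $(c_\sigma)_{\sigma\in2^{<k}}$. Its \emph{cells} are the sets $\{\varphi(x,c_{\eta|_j})^{\eta(j)}:j<k\}$ for $\eta\in2^k$.
\item Some rows, possibly for different formulas, are \emph{independent} if every union of one cell from each row is consistent.
\item A fragment $\Delta$ has the \emph{multi-order property} if there is a sequence $(\varphi_i)_{i<\omega}$ in $\Delta$ such that for all $m,k<\omega$, there are independent ladder rows of size $k$ for $\varphi_0,\ldots,\varphi_{m-1}$. We say that $T$ has it if the fragment of all formulas does.
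\end{enumerate}
\end{definition}

By compactness, the multi-order property says that there is an ird-pattern of infinite depth. For a theory, it does not depend on the length of $x$ \cite[Proposition 10.11]{CJ26}.

Finally, we recall some standard facts.

\begin{fact}\label{fact:NIP}\cite[Section II.4]{She90}
If $\Delta_0$ is a finite set of NIP formulas and $|B|\le\kappa$, then there are at most $\ded\kappa$ complete $\Delta_0$-types over $B$.
\end{fact}

\begin{fact}\label{fact:hodges}\cite[Lemma 6.7.9]{Hod93}
For each $k$ there is $K$ with the following property. Suppose that $E\subseteq2^K\times2^{<K}$, and that $E(\eta,\eta|_j)$ holds if and only if $\eta(j)=1$, for all $\eta\in2^K$ and $j<K$. Then there are $\eta_0,\ldots,\eta_k$ and $\sigma_0,\ldots,\sigma_{k-1}$ such that $E(\eta_l,\sigma_j)$ holds if and only if $j\ge l$.
\end{fact}

\begin{fact}[\cite{She90}, \cite{She80}, \cite{Cas99}]\label{fact:trees}$ $
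\begin{enumerate}
\item If $T$ has IP, then some formula $\varphi(x,y)$ with $|x|=1$ has IP. An unstable simple theory has IP.
\item If $T$ is not supersimple, then there are formulas $\varphi_n(x,y_n)$ and parameters $(c_\eta)_{\eta\in\omega^{<\omega}}$ such that $\{\varphi_n(x,c_{\eta|_{n+1}}):n<\omega\}$ is consistent for each $\eta\in\omega^\omega$, and the formulas $\varphi_n(x,c_{\nu^\frown i})$, $i<\omega$, are pairwise inconsistent for each $\nu\in\omega^n$.
\item If $T$ is not simple, then the formulas $\varphi_n$ in $(2)$ can be taken equal.
\end{enumerate}
\end{fact}

\section{Covering families}\label{sec:cover}

In this section, we show that the parameters of a type of size $\kappa$ can be covered by countably many sets from a fixed family of size $\ltr$. We first collect three facts from pcf theory.

For a set $\fa$ of regular cardinals, $\pcf(\fa)$ is the set of cofinalities of the ultraproducts $\prod\fa/D$. For a cardinal $\nu$ with $\cf\nu\le\kappa<\nu$, the \emph{pseudopower} $\pp_\kappa(\nu)$ is the supremum of $\cf(\prod\fa/D)$, where $\fa$ is a cofinal subset of $\nu$ consisting of at most $\kappa$ regular cardinals, and $D$ is an ultrafilter on $\fa$ containing no bounded set. We write $\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)$ for the least size of a family $\mathcal B\subseteq[\lambda]^{\le\kappa}$ such that every member of $[\lambda]^{\le\kappa}$ is contained in a union of countably many members of $\mathcal B$.

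The first fact is a special case of Shelah's ``cov vs.\ pp'' theorem. That theorem uses only $\aleph_1$-complete ideals, so it gives a bound at least as good as the one stated here.

\begin{fact}\label{fact:covpp}\cite[Theorem II.5.4]{She94}
If $\aleph_1\le\kappa<\lambda$, then
\[
\cov(\lambda,\kappa^+,\kappa^+,\aleph_1)\le\lambda+\sup\{\pp_\kappa(\nu):\cf\nu\le\kappa<\nu\le\lambda\}.
\]
\end{fact}

\begin{fact}[Inverse monotonicity, {\cite[II.2.3]{She94}}]\label{fact:inverse}
Let $\kappa<\nu<\delta$, where $\nu$ and $\delta$ are cardinals of cofinality at most $\kappa$. If $\pp_\kappa(\nu)\ge\delta$, then $\pp_\kappa(\delta)\le\pp_\kappa(\nu)$.
\end{fact}

Let $\Psi$ be a sufficiently large regular cardinal. A model $N\prec H_\Psi$ is \emph{$\kappa^+$-presentable} if $|N|=\kappa^+$, $\kappa^++1\subseteq N$, and $N$ is the union of a continuous elementary chain $(N_i)_{i<\kappa^+}$ with $N_i\in N_{i+1}$. Every element of $H_\Psi$ belongs to such a model. Put $\Ch_N(\rho):=\sup(N\cap\rho)$.

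\begin{fact}\label{fact:char}\cite[Section 5.2]{AM10}
Let $\fb$ be a nonempty set of at most $\kappa$ regular cardinals with $\kappa^+<\min\fb$. There is a family $G=(g^\rho_\xi:\rho\in\pcf(\fb),\ \xi<\rho)$ of elements of $\prod\fb$ with the following property. If $N$ is $\kappa^+$-presentable and $\fb,G\in N$, then $\Ch_N|_{\fb}$ is the pointwise maximum of finitely many members of $G$.
\end{fact}

The next lemma is obtained by the argument of \cite[Sections II.3 and II.4]{She94}.

\begin{lemma}\label{lem:pp}
If $\cf\nu\le\kappa<\nu\le\lambda$, then $\pp_\kappa(\nu)\le\ltr$.
\end{lemma}

\begin{proof}
Suppose not, and let $\delta$ be the least counterexample. By Fact \ref{fact:inverse} and the minimality of $\delta$,
\begin{equation}\label{eq:small}
\pp_\kappa(\nu)<\delta\quad\text{whenever }\cf\nu\le\kappa<\nu<\delta.
\end{equation}
Choose $\fa\subseteq\delta$ and $D$ as in the definition of $\pp_\kappa(\delta)$, with $\cf(\prod\fa/D)>\ltr$. Since $\delta$ is a limit cardinal above $\kappa$, we may assume that $\kappa^+<\min\fa$. Put $\theta:=\cf\delta$. Let $(\gamma_i)_{i<\theta}$ be increasing and cofinal in $\delta$ with $\gamma_0>\min\fa$, and put $\fa_i:=\fa\cap\gamma_i$.

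\begin{Claim}
$\pcf(\fa_i)\subseteq\delta$ for each $i<\theta$.
\end{Claim}

\begin{proof}
Let $E$ be an ultrafilter on $\fa_i$. If $E$ is principal, then $\cf(\prod\fa_i/E)\in\fa_i$. Otherwise, let $\nu$ be the least ordinal with $\fa_i\cap\nu\in E$. Then $\fa_i\cap\nu$ is unbounded in the limit ordinal $\nu$. So $\nu$ is a cardinal with $\cf\nu\le\kappa<\nu<\delta$, and $E$ contains no bounded subset of $\nu$. Hence $\cf(\prod\fa_i/E)\le\pp_\kappa(\nu)<\delta$ by \eqref{eq:small}.
\end{proof}

Let $G_i$ be given by Fact \ref{fact:char} for $\fa_i$. By the Claim, $G_i$ has at most $\delta$ members. Let $F$ be the set of functions $\Ch_N|_{\fa}$, where $N$ is $\kappa^+$-presentable and contains $\fa$ and the sequence $(\fa_i,G_i)_{i<\theta}$. For such an $N$, we have $\fa\subseteq N$ and $\fa_i,G_i\in N$ for all $i<\theta$. Also, $F\subseteq\prod\fa$ because $|N|<\min\fa$.

If $h\in\prod\fa$ belongs to $N$, then $h\le\Ch_N|_\fa$ pointwise. Thus $F$ is cofinal in $\prod\fa$, and so $|F|>\ltr$. On the other hand, the set $\{h|_{\fa_i}:h\in F\}$ has size at most $\delta$ for each $i$, by Fact \ref{fact:char}. Therefore
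\[
\{(i,h|_{\fa_i}):i<\theta,\ h\in F\},
\]
ordered by extension in both coordinates, is a tree with at most $\delta\le\lambda$ nodes. Distinct members of $F$ give distinct branches of length $\theta\le\kappa$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $|A|\le\lambda$. There is $\mathcal B\subseteq[A]^{\le\kappa}$ with $|\mathcal B|\le\ltr$ such that each member of $[A]^{\le\kappa}$ is contained in the union of an increasing $\omega$-sequence from $\mathcal B$.
\end{proposition}

\begin{proof}
If $\kappa=\aleph_0$, take the finite subsets of $A$. If $\kappa=\lambda$, take $\{A\}$. Otherwise, apply Fact \ref{fact:covpp} and Lemma \ref{lem:pp}, and close the resulting family under finite unions.
\end{proof}

Here and below, increasing sequences of sets need not be strictly increasing.

\section{The multi-order property}\label{sec:multi}

In this section, we show that the ladder rows in the definition of the multi-order property may be replaced by tree rows and, in an NIP theory, by chains of definable sets.

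\subsection{Tree rows}

\begin{lemma}\label{lem:tree_to_ladder}
Suppose that for every $k$, there are independent tree rows of size $k$ for $\varphi_0,\ldots,\varphi_{m-1}$. Then for every $k$, there are independent ladder rows of size $k$ for the same formulas.
\end{lemma}

\begin{proof}
By a \emph{subrow} of a row, we mean a row of the same kind together with an assignment, to each of its cells, of a cell of the original row which contains it. Passing to subrows preserves independence.

If the cells of a sufficiently large row are colored with $r$ colors, then there is a subrow of size $k$ whose assigned cells all have the same color. For ladder rows this is the pigeonhole principle. For tree rows, an induction on $a+b$ shows that a $2$-colored row of size $a+b$ has a subrow of size $a$ in the first color or a subrow of size $b$ in the second, and we iterate this. Treating one row at a time, with rapidly increasing sizes, we obtain the product version. That is, given an $r$-coloring of the tuples of cells of finitely many sufficiently large rows, there are subrows of size $k$ on whose tuples of assigned cells the coloring is constant.

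We now replace the tree rows by ladder rows one at a time. Suppose that there are independent rows of every size, in which the rows before the $i$th are ladder rows and the others are tree rows. Given $k$, let $K$ be as in Fact \ref{fact:hodges}. Take such a system in which the $i$th row $(c_\sigma)$ has size $K$ and the other rows are sufficiently large. For each tuple $u$ of cells of the other rows and each $\eta\in2^K$, let $a_{u,\eta}$ realize $u$ and the cell of the $i$th row given by $\eta$. Color $u$ by the relation
\[
\{(\eta,\sigma)\in2^K\times2^{<K}:\ \models\varphi_i(a_{u,\eta},c_\sigma)\}.
\]
The number of colors depends only on $K$. So we can pass to subrows of size $k$ on which the color is a fixed relation $E$. Let $\eta_0,\ldots,\eta_k$ and $\sigma_0,\ldots,\sigma_{k-1}$ be given by Fact \ref{fact:hodges} for $E$. The elements $a_{u,\eta_l}$ show that the ladder row $(c_{\sigma_j})_{j<k}$ and these subrows are independent.
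\end{proof}

\subsection{Chains of definable sets}

We also use ladder rows $(c_j)_{j\in\Q}$. The cells of such a row are the sets $\{\varphi(x,c_j)^{[j>\xi]}:j\in\Q\}$ for irrational $\xi$. We call the row \emph{strict} if $\varphi(x,c_j)$ implies $\varphi(x,c_{j'})$ whenever $j<j'$. The following proof is Shelah's argument that an unstable NIP theory has the strict order property, carried out relative to the other rows.

\begin{lemma}\label{lem:strict}
If $T$ is NIP and has the multi-order property, then there are formulas $\theta_i(x,z_i)$, $i<\omega$, with independent strict ladder rows $(e_{i,j})_{j\in\Q}$.
\end{lemma}

\begin{proof}
By compactness, there are independent ladder rows $(c_{i,j})_{j\in\Q}$ for some formulas $\varphi_i$, $i<\omega$. Given $r<\omega$, we show how to make the $r$th row strict, while keeping the formulas of the other rows and the strictness of those that are already strict. Doing this for $r=0,1,\ldots$ changes each formula only once, so the lemma follows by compactness.

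By Ramsey's theorem and compactness, we may assume that the rows are mutually indiscernible. Let $\Gamma(x)$ be the union of the cells at $\sqrt2$ of all rows except the $r$th. Call a word $w\in2^n$ \emph{consistent} if
\[
\Gamma(x)\cup\{\varphi_r(x,c_{r,j})^{w(j)}:j<n\}
\]
is consistent. Every word $0^a1^b$ is consistent. By NIP, a sufficiently long alternating word is not. Any word can be reached from a word $0^a1^b$ by repeatedly replacing $01$ with $10$. Hence there are words $u,v$ such that $u01v$ is consistent and $u10v$ is not.

Let $\beta(x)$ be the conjunction of instances of $\varphi_r$ and $\neg\varphi_r$ which spells $u$ at some negative indices and $v$ at some indices above $1$. By compactness and indiscernibility, there is a finite conjunction $\gamma(x)$ from $\Gamma$ such that
\[
\gamma(x)\wedge\beta(x)\wedge\varphi_r(x,c_{r,j})\wedge\neg\varphi_r(x,c_{r,j'})
\]
is inconsistent whenever $0<j<j'<1$. For rational $j\in(0,1)$, put
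\[
\theta_r(x,e_{r,j}):=\gamma(x)\wedge\beta(x)\wedge\varphi_r(x,c_{r,j}).
\]
This row is strict. Since $u01v$ is consistent, $\Gamma(x)\cup\{\neg\theta_r(x,e_{r,j}),\theta_r(x,e_{r,j'})\}$ is consistent for $j<j'$. By strictness, every cell of the new row is therefore consistent with $\Gamma$.

Let $J$ be an open interval around $\sqrt2$ containing none of the finitely many indices used in $\gamma$, and restrict all rows except the $r$th to $J$. Consider a finite part of a union of cells of the restricted rows. By moving its indices inside $J$, preserving the order in each row, we can turn it into a subset of $\Gamma$. By mutual indiscernibility, this does not change the type of its parameters over the parameters of the new $r$th row. So the new system of rows is independent, and it remains to reindex each row by $\Q$.
\end{proof}

\section{Upper bounds for NIP formulas}\label{sec:upper}

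In this section, we prove the upper bounds in lines (7) and (8) of Theorem \ref{thm:main}. Proposition \ref{prop:cover} will allow us to assume that each type is the union of a countable chain taken from a small stock of types. So we first study antichains of this form.

\textbf{Until Theorem \ref{thm:upper}, we fix the following data:}
\begin{itemize}
\item a fragment $\Delta$, a set $A$ with $|A|\le\lambda$, and a cardinal $\chi\ge\lambda^{\aleph_0}$;
\item an antichain $P$ of $\Delta$-types over $A$;
\item for each $p\in P$, a realization $a_p$ and an increasing sequence of types $(q_{p,n})_{n<\omega}$ with union $p$.
\end{itemize}
A subset of $P$ is called \emph{large} if its size is greater than $\chi$. A union of at most $\chi$ sets which are not large is not large.

\subsection{Monochromatic universal antichains}

\begin{definition}\label{def:universal}
We say that $Y\subseteq P$ is \emph{universal} if there are $n<\omega$ and $\psi\in\Delta$ with the following property. For every $k$, there is a tree row of size $k$ for $\psi$, with parameters in $A$, each of whose cells is implied by $q_{p,n}$ for some $p\in Y$.
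\end{definition}

It is important that $n$ and $\psi$ do not depend on $k$.

\begin{lemma}\label{lem:universal}
If a large subset of $P$ is colored with at most $\chi$ colors, then it has a monochromatic universal subset.
\end{lemma}

\begin{proof}
Some color class $Y$ is large. We assume that $Y$ is not universal, and show that $|Y|\le\lambda^{\aleph_0}$, which is a contradiction.

For $n<\omega$, $\psi\in\Delta$ and nonempty $Z\subseteq Y$, let $R_{n,\psi}(Z)$ be the largest $k$ for which there is a tree row of size $k$ for $\psi$ over $A$, each of whose cells is implied by $q_{p,n}$ for some $p\in Z$. This number is finite by assumption. For a finite set $s$ of formulas, put
\[
Y_{n,s}:=\{p\in Y:q_{p,n}\vdash s\}.
\]
For each $p\in Y$, $n$ and $\psi$, consider the finite sets $s$ of instances of $\psi$ and $\neg\psi$ over $A$ such that $q_{p,n}\vdash s$. Among these, choose $s(p,n,\psi)$ so that $R_{n,\psi}(Y_{n,s})$ is least. There are at most $\lambda^{\aleph_0}$ possible families $(s(p,n,\psi))_{n,\psi}$, so it suffices to show that this family determines $p$.

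Suppose that $p\ne p'$ have the same family. As $p\cup p'$ is inconsistent and $\Delta$ is closed under conjunction, there are $n$, $\psi\in\Delta$ and a tuple $d$ from $A$ such that
\[
q_{p,n}\vdash\psi(x,d)\quad\text{and}\quad q_{p',n}\vdash\neg\psi(x,d).
\]
Let $s:=s(p,n,\psi)=s(p',n,\psi)$ and $r:=R_{n,\psi}(Y_{n,s})$. By the minimality of $s$ for $p$ and for $p'$ respectively, both $Y_{n,s\cup\{\psi(x,d)\}}$ and $Y_{n,s\cup\{\neg\psi(x,d)\}}$ have $R_{n,\psi}$-rank at least $r$. Joining the two corresponding tree rows of size $r$ at the new root $d$ gives $R_{n,\psi}(Y_{n,s})\ge r+1$, a contradiction.
\end{proof}

\subsection{Coloring by records}

We now define the colors. The rank below is of the kind used to count complete types in \cite{Kei76} and \cite{She90}.

\begin{definition}\label{def:record}
Let $X\subseteq P$ be nonempty, and let $\bar\varphi=(\varphi_0,\ldots,\varphi_{m-1})$ be a finite sequence from $\Delta$.
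\begin{enumerate}
\item A \emph{$k$-witness for $\bar\varphi$ in $X$} is a system of tree rows of size $k$ for $\varphi_0,\ldots,\varphi_{m-1}$, with parameters in $A$, such that every union of one cell from each row is realized by $a_p$ for some $p\in X$.
\item $C(X)$ is the set of those $\bar\varphi$ which have a $k$-witness in $X$ for every $k$. It contains the empty sequence and is closed under initial segments.
\item A \emph{record} of $X$ consists of the set $C(X)$ and a choice of a $k$-witness for $\bar\varphi$ in $X$, for each $\bar\varphi\in C(X)$ and each $k<\omega$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:record}$ $
\begin{enumerate}
\item A record is specified by countably many formulas and countably many elements of $A$. So there are at most $\lambda^{\aleph_0}$ records in all.
\item Suppose that $\Delta$ does not have the multi-order property. By Lemma \ref{lem:tree_to_ladder}, the tree $C(X)$ has no infinite branch. Hence it has an ordinal rank, which we denote by $\rk(X)$. If there is $\psi$ such that $\psi^\frown\bar\varphi\in C(X)$ for all $\bar\varphi\in C(X')$, then $\rk(X)>\rk(X')$.
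\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:key}
Suppose that $\Delta$ does not have the multi-order property, and that the set $Q:=\{q_{p,n}:p\in P,\ n<\omega\}$ has size at most $\chi$. Then $|P|\le\chi$.
\end{proposition}

\begin{proof}
Suppose that $P$ is large. Choose a large $X\subseteq P$ with $\rk(X)$ least. For $q\in Q$, put
\[
X_q:=\{p\in X:a_p\models q\}.
\]
Let $X'$ be obtained from $X$ by removing all the sets $X_q$ which are not large. Since $|Q|\le\chi$, the set $X'$ is large. For $p\in X'$ and $n<\omega$, the set $X_{q_{p,n}}$ contains $p$, so it is large.

For each $q\in Q$ with $X_q$ large, fix a record $w(q)$ of $X_q$. Color each $p\in X'$ by the sequence
\[
\big(w(q_{p,n})\big)_{n<\omega}.
\]
By Remark \ref{rem:record}(1), there are at most $\lambda^{\aleph_0}\le\chi$ colors. By Lemma \ref{lem:universal}, there is a monochromatic universal set $Y\subseteq X'$. Let $n$ and $\psi$ witness that $Y$ is universal. The large sets $X_{q_{p,n}}$, for $p\in Y$, have a common record $w$. In particular, $C(X_{q_{p,n}})$ is the same set $C$ for all $p\in Y$.

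\begin{Claim}
$\psi^\frown\bar\varphi\in C(X)$ for every $\bar\varphi\in C$.
\end{Claim}

\begin{proof}
Fix $k$. Let $W$ be the $k$-witness for $\bar\varphi$ chosen in $w$. By universality, there is a tree row $V$ of size $k$ for $\psi$ over $A$, each of whose cells is implied by $q_{p,n}$ for some $p\in Y$. We check that $V$ and $W$ together form a $k$-witness for $\psi^\frown\bar\varphi$ in $X$.

Take a cell $v$ of $V$ and a union $u$ of one cell from each row of $W$. Choose $p\in Y$ with $q_{p,n}\vdash v$. Since $w$ is a record of $X_{q_{p,n}}$, there is $p'\in X_{q_{p,n}}$ with $a_{p'}\models u$. Now $a_{p'}\models q_{p,n}$, so $a_{p'}\models v\cup u$.
\end{proof}

By the Claim and Remark \ref{rem:record}(2), we have $\rk(X)>\rk(X_{q_{p,n}})$ for any $p\in Y$. As $X_{q_{p,n}}$ is large, this contradicts the choice of $X$.
\end{proof}

We can now prove the upper bounds.

\begin{theorem}\label{thm:upper}
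Let $\Delta$ be a fragment all of whose formulas are NIP. Then
\[
f_\Delta(\kappa,\lambda)\le(\ltr)^{\aleph_0}.
\]
If moreover $\Delta$ does not have the multi-order property, then $f_\Delta(\kappa,\lambda)\le\ltr$.
\end{theorem}

\begin{proof}
Put $\chi:=\ltr$, so that $\chi\ge\lambda^{\aleph_0}$ and $\chi\ge\ded\kappa$ by Remark \ref{rem:arith}. Let $P_0$ be an antichain of $\Delta$-types of size at most $\kappa$ over a set $A$ with $|A|\le\lambda$. Let $\mathcal B$ be given by Proposition \ref{prop:cover}, and write $\Delta$ as an increasing union of finite sets $\Delta_n$. Let $Q$ be the set of all complete $\Delta_n$-types over $B$, for $n<\omega$ and $B\in\mathcal B$. By Fact \ref{fact:NIP},
\[
|Q|\le\aleph_0\cdot|\mathcal B|\cdot\ded\kappa\le\chi.
\]

For each $p\in P_0$, choose a realization $a$ and an increasing sequence $(B_n)_{n<\omega}$ from $\mathcal B$ whose union contains the parameters of $p$. The types $\tp_{\Delta_n}(a/B_n)$ form an increasing sequence in $Q$, and their union $p^*$ contains $p$. Thus $P:=\{p^*:p\in P_0\}$ is an antichain of $\Delta$-types over $A$ with $|P|=|P_0|$. Each member of $P$ is the union of an increasing $\omega$-sequence from $Q$, so $|P|\le\chi^{\aleph_0}$. If $\Delta$ does not have the multi-order property, then $|P|\le\chi$ by Proposition \ref{prop:key}.
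\end{proof}

In the following corollary, $T$ need not be NIP.

\begin{corollary}\label{cor:local}
Let $\Delta$ be the fragment generated by finitely many NIP formulas. Then $f_\Delta(\kappa,\lambda)\le\ltr$.
\end{corollary}

\begin{proof}
Boolean combinations of NIP formulas are NIP. By the Sauer--Shelah lemma, there is $d<\omega$ such that the number of complete types in the generating formulas over $N$ parameters is $O(N^d)$. Independent ladder rows of size $k$ for $d+1$ fixed formulas of $\Delta$ would give $(k+1)^{d+1}$ such types over $O(k)$ parameters. This is impossible for large $k$. So $\Delta$ does not have the multi-order property, and Theorem \ref{thm:upper} applies.
\end{proof}

\section{The classification}\label{sec:classification}

In this section, we prove the remaining bounds and deduce Theorem \ref{thm:main}.

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
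We always have $f_T(\kappa,\lambda)\ge\lambda$. Moreover, $f_T(\kappa,\lambda)$ is at least
\begin{enumerate}
\item $2^{\aleph_0}$, if $T$ is not $\omega$-stable;
\item $2^\kappa$, if $T$ has IP;
\item $\lambda^{\aleph_0}$, if $T$ is not supersimple;
\item $\ltr$, if $T$ is not simple;
\item $(\ltr)^{\aleph_0}$, if $T$ is NIP and has the multi-order property.
\end{enumerate}
\end{proposition}

\begin{proof}
The formulas $x=a$ give the first bound. For (1), take $2^{\aleph_0}$ complete types over a countable set. For (2), take $2^\kappa$ complete $\varphi$-types over $\kappa$ parameters. For (3), widen the tree of Fact \ref{fact:trees}(2) to $\lambda^{<\omega}$ by compactness, and take the types along its branches.

(4) Let $\varphi$ be given by Fact \ref{fact:trees}(3), and let $S$ be a tree with at most $\lambda$ nodes. Call two distinct nodes \emph{siblings} if they have the same strict predecessors. Every finite subset of $S$ maps into $\omega^{<\omega}\setminus\{\emptyset\}$ in a way that preserves the order and sends siblings to siblings. By compactness, there are parameters $(c_t)_{t\in S}$ such that the formulas $\varphi(x,c_t)$ are consistent along chains and pairwise inconsistent on siblings. Two distinct branches contain a pair of siblings at the first level where they differ. So the types along the branches of length at most $\kappa$ form an antichain.

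(5) Let $S_i$, $i<\omega$, be trees with at most $\lambda$ nodes, where $S_i$ has at least $\mu_i$ branches of length at most $\kappa$. Take $\theta_i$ and $(e_{i,j})$ from Lemma \ref{lem:strict}. To a rational interval $[l,r]$ with $l<r$, associate the formula $\neg\theta_i(x,e_{i,l})\wedge\theta_i(x,e_{i,r})$. By strictness, disjoint intervals give inconsistent formulas. The nodes of a finite subset of $S_i$ can be represented by such intervals, nested for comparable nodes and disjoint for incomparable ones. So by compactness and the independence of the rows, there are formulas $\psi_{i,t}(x)$ with parameters, for $i<\omega$ and $t\in S_i$, such that
\begin{itemize}
\item $\psi_{i,t}\wedge\psi_{i,t'}$ is inconsistent if $t$ and $t'$ are incomparable;
\item $\{\psi_{i,t}:i<\omega,\ t\in b_i\}$ is consistent for any choice of branches $b_i$ of $S_i$.
\end{itemize}
Distinct branches contain incomparable nodes. Hence $f_T(\kappa,\lambda)\ge\prod_{i<\omega}\mu_i$.

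Put $\chi:=\ltr$. If this supremum is attained, take $\mu_i=\chi$. Otherwise $\chi$ is a limit cardinal, and the $\mu_i$ can be any cardinals below $\chi$. If $\cf\chi=\aleph_0$, take them increasing and cofinal, so that $\prod_i\mu_i=\chi^{\aleph_0}$. If $\cf\chi>\aleph_0$, use constant sequences and the equality $\chi^{\aleph_0}=\sup_{\mu<\chi}\mu^{\aleph_0}$.
\end{proof}

\subsection{Proof of the main theorem}

We recall the argument for simple theories.

\begin{proposition}[\cite{She80}, \cite{Cas99}]\label{prop:simple}
If $T$ is simple, then $f_T(\kappa,\lambda)\le\lambda^{\aleph_0}+2^\kappa$. If $T$ is supersimple, then $f_T(\kappa,\lambda)\le\lambda+2^\kappa$.
\end{proposition}

\begin{proof}
Let $P$ be an antichain over $A$ that violates the bound. By local character, each $p\in P$ does not divide over some countable (respectively, finite) subset of $A$. So we may assume that $|P|=(2^\kappa)^+$ and that one subset $C$ works for all $p$. We may further assume that $p=\pi(x,b_p)$, where $\pi(x,y)$ is a fixed set of at most $\kappa$ formulas, $|y|\le\kappa$, and all the $b_p$ have the same type over $C$. By the Erd\H{o}s--Rado theorem, there is a finite conjunction $\theta(x,y)$ from $\pi$ such that infinitely many of the formulas $\theta(x,b_p)$ are pairwise inconsistent. These formulas divide over $C$, a contradiction.
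\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The eight cases are exhaustive, since an unstable simple theory has IP. For the same reason, the theories in lines (7) and (8) are not simple. All the lower bounds follow from Proposition \ref{prop:lower}, together with Remark \ref{rem:arith}(3) for line (6).

For the upper bounds in lines (1)--(3), note that an antichain over $A$ is no larger than the set of complete types over $A$, and apply the usual bounds for $\omega$-stable, superstable and stable theories. Lines (4) and (5) follow from Proposition \ref{prop:simple}. In line (6), there are only $\lambda^\kappa$ sets of at most $\kappa$ formulas over $A$. Lines (7) and (8) follow from Theorem \ref{thm:upper}.
\end{proof}

\begin{remark}\label{rem:tuples}
The proofs of the upper bounds work for any finite tuple $x$, and the multi-order property of $T$ does not depend on $|x|$. The lower bounds pass from one variable to several. So Theorem \ref{thm:main} holds unchanged if $f_T$ is defined with types in finitely many variables.
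\end{remark}

\begin{corollary}
There are at most eight functions $f_T(\kappa,\lambda)$ for complete countable theories $T$ with infinite models. Under GCH, there are exactly six.
\end{corollary}

\begin{proof}
The first statement is immediate. Under GCH we have $\ded\kappa=2^\kappa$, so lines (6)--(8) coincide by Remark \ref{rem:arith}. Lines (1)--(6) all occur, and their functions are pairwise distinct, as one sees by evaluating them at $(\aleph_0,\aleph_0)$, $(\aleph_0,\beth_\omega)$, $(\beth_1,\beth_1)$ and $(\aleph_1,\beth_{\omega_1})$.
\end{proof}

\begin{remark}
Any two of the lines (6)--(8) consistently give different functions, already on the diagonal $\kappa=\lambda$. In a model of Mitchell \cite{Mit72}, we have $\ded\aleph_1=2^{\aleph_0}<2^{\aleph_1}$, which separates (6) from (7) and (8). By \cite{CKS16}, it is consistent that $\ded\kappa<(\ded\kappa)^{\aleph_0}$ for some $\kappa$, which separates (7) from (8). Thus the list cannot be shortened in ZFC.
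\end{remark}

\section{Examples}\label{sec:examples}

In this section, we compute $f_T$ for some non-simple theories. For sums and parametrizations of Fra\"{i}ss\'{e} limits, we refer to \cite[Section 3]{AKLL}.

\subsection{Strongly dependent theories}
Suppose that $T$ is NIP and has the multi-order property. In the rows of Lemma \ref{lem:strict}, the formulas $\neg\theta_i(x,e_{i,2j})\wedge\theta_i(x,e_{i,2j+1})$, for $i,j<\omega$, form an inp-pattern of infinite depth. So $T$ is not strongly dependent. It follows that
\[
f_T(\kappa,\lambda)=\ltr
\]
for every unstable strongly dependent countable theory $T$. This applies to countable o-minimal theories, to the completions of the theory of algebraically closed nontrivially valued fields, and to the theory of $\Q_p$.

\subsection{Sums of dense linear orders}
For $1\le n\le\omega$, let $\DLO_n$ be the theory of $n$ generic linear orders on one set. For finite $n$, it is the sum of $n$ copies of $\DLO$. It eliminates quantifiers, so it is unstable and NIP. For finite $n$, Corollary \ref{cor:local} and Proposition \ref{prop:lower}(4) give $f_{\DLO_n}(\kappa,\lambda)=\ltr$. For $n=\omega$, the orders themselves witness the multi-order property, so
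\[
f_{\DLO_\omega}(\kappa,\lambda)=(\ltr)^{\aleph_0}.
\]

\subsection{A parametrization of $\DLO$}
The parametrized theory $\DLO_{pfc}$ is NATP and has TP$_2$ \cite[Section 7.1]{AKLL}. So it is not simple and has IP, and its function is $\lambda^\kappa$. The same function belongs to the sum of $\DLO$ and the random graph, and to the theory of atomless Boolean algebras, which has ATP \cite{AKL23}. In particular, $f_T$ does not detect NATP.

\medskip

The countability of the language was used in Section \ref{sec:upper}, both to count the records and to write a type as the union of a countable chain. For larger languages, the possible depths of ird-patterns should enter the answer.

\begin{question}
What are the possible functions $f_T(\kappa,\lambda)$, for $|T|\le\kappa\le\lambda$, when $T$ is an uncountable NIP theory?
\end{question}

\begin{thebibliography}{AKL23}

\bibitem[AM10]{AM10} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

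\bibitem[AKL23]{AKL23} J. Ahn, J. Kim and J. Lee, \emph{On the antichain tree property}, J. Math. Log. \textbf{23} (2023).

\bibitem[AKLL]{AKLL} J. Ahn, J. Kim, H. Lee and J. Lee, \emph{Preservation of NATP}, arXiv preprint, 2022.

\bibitem[Cas99]{Cas99} E. Casanovas, \emph{The number of types in simple theories}, Ann. Pure Appl. Logic \textbf{98} (1999), 69--86.

\bibitem[CJ26]{CJ26} A. Chernikov and C. Jiang, \emph{Fractional Helly property and combinatorics of forking in NTP$_2$ theories}, arXiv:2605.18123, 2026.

\bibitem[CKS16]{CKS16} A. Chernikov, I. Kaplan and S. Shelah, \emph{On non-forking spectra}, J. Eur. Math. Soc. \textbf{18} (2016), 2821--2848.

\bibitem[CS16]{CS16} A. Chernikov and S. Shelah, \emph{On the number of Dedekind cuts and two-cardinal models of dependent theories}, J. Inst. Math. Jussieu \textbf{15} (2016), 771--784.

\bibitem[Hod93]{Hod93} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

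\bibitem[Jec03]{Jec03} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Kei76]{Kei76} H. J. Keisler, \emph{Six classes of theories}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 257--266.

\bibitem[Mit72]{Mit72} W. Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem[She80]{She80} S. Shelah, \emph{Simple unstable theories}, Ann. Math. Logic \textbf{19} (1980), 177--203.

\bibitem[She90]{She90} S. Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models}, second edition, North-Holland, 1990.

\bibitem[She94]{She94} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
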